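\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{assumption}[subsection]{Assumption}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ten}{\otimes}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\ol}{\overline}

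\begin{document}
\title[Graded quiver varieties and Auslander--Reiten quivers]{Graded quiver varieties\\ and Auslander--Reiten quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Scherotzke constructed a $\delta$-functor which identifies the strata of the graded affine quiver varieties of an acyclic quiver $Q$ with isomorphism classes in the derived category of $Q$. It reaches all objects only if $Q$ is Dynkin. We replace the derived category by any Hom-finite Krull--Schmidt triangulated category $\mathcal{D}$ with Serre duality over an algebraically closed field whose Auslander--Reiten quiver has no finite component. For the graded quiver varieties of this Auslander--Reiten quiver, we construct a stratifying $\delta$-functor whose image is all of $\mathcal{D}$. We determine which degenerations in $\mathcal{D}$ occur among the strata, and we identify the fibres of Nakajima's projection, as schemes, with Grassmannians of subfunctors. For stable categories of self-injective algebras of infinite type, the closures of the strata are formal transversal slices in orbit closures of modules. We also prove that the singular Nakajima category of a Dynkin quiver is coherent for every configuration and Gorenstein of dimension at most $1$ for every admissible one. This answers two questions of Keller and Scherotzke.
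\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite acyclic quiver and $\cd_Q$ its bounded derived category. Graded quiver varieties were defined by Nakajima \cite{N01} for the study of quantum affine algebras, and by Qin \cite{Qin} for arbitrary $Q$. Their relation with $\cd_Q$ emerged in three steps.
\begin{itemize}
\item[1)] For Dynkin quivers, Hernandez--Leclerc \cite{HL} recognized some of them as spaces of representations of $Q$, the strata being the orbits.
\item[2)] Leclerc--Plamondon \cite{LP} did the same for a larger class, using the repetitive algebra of $Q$.
\item[3)] For all graded affine quiver varieties, Keller--Scherotzke \cite{KS} constructed a $\delta$-functor $\Phi$ to $\cd_Q$ which separates the strata and describes their closures and the fibres of Nakajima's projection.
\end{itemize}
Later, Scherotzke \cite{Sc} studied the analogue for orbit categories, and Canesin \cite{Ca} the analogue for tensor product varieties. Contu--Yang \cite{CY} showed that for Dynkin quivers, every degeneration in $\cd_Q$ comes from a degeneration of strata.

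All these constructions start from the repetition quiver $\Z Q$ and Happel's embedding of its mesh category into $\cd_Q$. For this reason, if $Q$ is not Dynkin, the functor $\Phi$ only sees one component of the Auslander--Reiten quiver of $\cd_Q$. In this article, we start instead from a triangulated category $\cd$ with Serre duality and use its whole Auslander--Reiten quiver. We assume that this quiver has no finite component. We do not assume that $\cd$ is algebraic or that the components are standard, and the characteristic is arbitrary. In this setting,
\begin{itemize}
\item[-] we construct an essentially surjective stratifying $\delta$-functor to $\cd$;
\item[-] we show that the strata of a graded affine quiver variety correspond, as an ordered set, to the objects with a \emph{finite} degeneration to a given object;
\item[-] we show that the fibres of Nakajima's projection are isomorphic as schemes to Grassmannians of submodules of injective $\cd$-modules;
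\item[-] when $\cd$ is a stable module category without Dynkin components, we show that the singularities of orbit closures along finite degenerations are those of closures of strata.
\end{itemize}
The first three results apply to the derived category of any algebra of finite global dimension or of any smooth projective variety. They contain Theorems 2.7, 2.8 and 2.9 of \cite{KS} and the main theorem of \cite{CY}. The fourth is a local counterpart of \cite{HL} and \cite{LP} for self-injective algebras of infinite type. In the last section, we return to Dynkin quivers and settle the problems on the Gorenstein property and on coherence raised in Question 5.8 and Remark 5.11 of \cite{KS}. (Our references to \cite{KS} follow the numbering of the preprint.)

Several of our tools are classical. Mesh functors are the well-behaved functors of Riedtmann \cite{Ri80} and Bongartz--Gabriel \cite{BG}. The complex defining $\Phi$ is a version of the ADHM monad, as used in \cite{N98} and \cite{FKS}. The dimension count in section~\ref{s:strata} follows \cite{N98}, and the use of defects of triangles is modelled on the work of Riedtmann \cite{Ri86} and Zwara \cite{Zw} on modules. The description of fibres by Grassmannians goes back to Lusztig \cite{Lu}, Shipman \cite{Sh} and Savage--Tingley \cite{ST}. We can dispense with an enhancement of $\cd$ because, outside the Dynkin case, the relevant connecting morphisms lie in an ideal of square zero.

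\section{Notation and main results}

\subsection{Auslander--Reiten quivers}
Let $k$ be an algebraically closed field and $D=\Hom_k(?,k)$. Let $\cd$ be an essentially small, idempotent complete, $k$-linear triangulated category with finite-dimensional morphism spaces, suspension $\Sigma$ and Serre functor $\nu$. Put $\tau=\Sigma^{-1}\nu$. By \cite{RV}, each indecomposable $x$ is the third term of an Auslander--Reiten triangle $\tau x\to E\to x\to\Sigma\tau x$.

Let $\Gamma$ be the Auslander--Reiten quiver of $\cd$. Its set of vertices $\Gamma_0$ is a set of representatives of the indecomposables. The number of arrows $y\to x$ and the number of arrows $\tau x\to y$ both equal the multiplicity of $y$ in $E$. We fix bijections taking $\beta:y\to x$ to $\sigma\beta:\tau x\to y$, and put $\tau=\sigma^2$ on arrows. Thus $\Gamma$ is a locally finite stable translation quiver. Its \emph{mesh category} $k(\Gamma)$ is the quotient of the path category $k\Gamma$ by the relators
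\[
r_x=\sum_{\beta:y\to x}\beta\circ\sigma\beta .
\]
It is graded by path length. The \emph{components} of $\Gamma$ are the classes of the equivalence relation generated by the arrows and by $\tau$. A \emph{Dynkin component} is one isomorphic to $\Z Q$ for a Dynkin quiver $Q$. A \emph{tube} is one isomorphic to $\Z A_\infty/\tau^n$; its vertices have a \emph{level} $1,2,\ldots$, counted from the mouth.

\begin{assumption}\label{as}
No component of $\Gamma$ is finite.
\end{assumption}

This holds if $\cd$ is connected and has infinitely many indecomposables, cf.~\cite{DPW}. A \emph{dimension vector} is a finitely supported function $\Gamma_0\to\mathbb{N}$. For $X\in\cd$, let $[X](x)$ be the multiplicity of $x$ as a summand of $X$. Let $X_w$ be the object with $[X_w]=w$. For any function $v:\Gamma_0\to\Z$, put
\[
(C_qv)(x)=v(x)-\sum_{y\to x}v(y)+v(\tau x).
\]
Modules over a $k$-category are contravariant $k$-linear functors to vector spaces. We write $u^\wedge$ for the module represented by an object $u$, and $S_u$ for the one-dimensional module at a vertex $u$ on which all arrows act by zero. For $X\in\cd$, we put $X^\vee=D\cd(X,?)$. This is an injective $\cd$-module. The functor $X\mapsto X^\vee$ is fully faithful and takes triangles to long exact sequences.

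\subsection{Nakajima categories and quiver varieties}
We frame $\Gamma$ by adding, for each $x\in\Gamma_0$, a \emph{frozen} vertex $\sigma x$, an arrow $\beta:\sigma x\to x$ and an arrow $\sigma\beta:\tau x\to\sigma x$. The \emph{regular Nakajima category} $\cR$ is the path category of the framed quiver modulo its mesh relators at the non-frozen vertices. The \emph{singular Nakajima category} $\cs\subset\cR$ is the full subcategory on the frozen vertices. We write $\res$ for the restriction to $\cs$. The $\cR$-modules killed by $\res$ are the $k(\Gamma)$-modules. An $\cR$-module is \emph{stable} if no non-zero $k(\Gamma)$-module is a submodule of it. It is \emph{bistable} if, in addition, none is a quotient of it.

Let $v,w$ be dimension vectors. Let $\rep(\cs,w)$ be the scheme of $\cs$-modules $M$ with $M(\sigma x)=k^{w(x)}$, and let $0$ be its point $\bigoplus S_{\sigma x}^{w(x)}$. Consider the stable $\cR$-modules $U$ with $U(x)=k^{v(x)}$ and $U(\sigma x)=k^{w(x)}$. By geometric invariant theory \cite{Ki}, they form a principal $\prod GL_{v(x)}$-bundle over a quasi-projective scheme $\cm(v,w)$. Restriction gives \emph{Nakajima's projection}
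\[
\pi:\cm(v,w)\to\rep(\cs,w).
\]
The \emph{graded affine quiver variety} $\cm_0(w)$ is the union over all $v$ of the images of $\pi$. Its \emph{strata} are the non-empty images $\cm_0^{reg}(v,w)$ of the bistable loci. Finally, $\md_0\cs$ is the category of restrictions of finite-dimensional $\cR$-modules. It is closed under submodules, quotients and finite sums.

We will see in section~\ref{s:strata} that $\rep(\cs,w)$ is of finite type and that $\cm_0(w)$ is closed in it and has finitely many strata. If $w$ vanishes on the tubes, then $\cm_0(w)$ contains all points of $\rep(\cs,w)$. So for a component $\Z Q$, we recover the definitions of \cite{KS}.

\subsection{Stratification}
A \emph{$\delta$-functor} is an additive functor together with connecting morphisms which complete the image of each short exact sequence to a triangle and are natural in the sequence.

\begin{theorem}[section~\ref{ss:delta}]\label{thm:strata}
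There is an essentially surjective $\delta$-functor
\[
\Phi:\md_0\cs\to\cd
\]
such that $\Phi(S_{\sigma x})=x$, and $[\Phi(M)]=w-C_qv$ for $M\in\cm_0^{reg}(v,w)$. Two points of $\cm_0(w)$ have isomorphic images under $\Phi$ exactly when they belong to the same stratum.
\end{theorem}

The construction depends on a choice of irreducible morphisms. For $\cd=\cd_Q$, the choice can be made so that $\Phi$ extends the functor of \cite{KS}.

Following \cite{JSZ}, we write $Y\le X$ and say that $Y$ \emph{degenerates} to $X$ if there is a triangle $X\to Y\oplus Z\to Z\to\Sigma X$. We call the degeneration \emph{finite} if $\dim\cd(X,z)=\dim\cd(Y,z)$ for all but finitely many $z\in\Gamma_0$. In the derived category of a Dynkin quiver, all degenerations are finite.

\begin{theorem}[section~\ref{ss:deg}]\label{thm:deg}
The functor $\Phi$ induces a bijection from the strata of $\cm_0(w)$ onto the isomorphism classes of objects having a finite degeneration to $X_w$. For $M,M'\in\cm_0(w)$, the stratum of $M'$ lies in the closure of that of $M$ if and only if $\Phi(M)\le\Phi(M')$.
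\end{theorem}

\begin{theorem}[section~\ref{ss:fibres}]\label{thm:fibres}
Let $M\in\cm_0^{reg}(v_0,w)$. The fibre of $\pi:\cm(v,w)\to\rep(\cs,w)$ over $M$ is isomorphic, as a scheme, to the Grassmannian $\Gr_{v-v_0}(\Phi(M)^\vee)$ of $\cd$-submodules of dimension vector $v-v_0$.
\end{theorem}

Assumption~\ref{as} cannot be omitted. Indeed, let $\cd$ be the category of finite-dimensional $\Z/2$-graded vector spaces. Then $\Gamma$ has two vertices $x$, $\Sigma x$ and no arrows. For $w=(1,1)$, the variety $\cm_0(w)$ is the union of the two axes in the plane and has three strata. But a $\delta$-functor with the prescribed values on the simples can only take the values $0$ and $x\oplus\Sigma x$ on it. We do not consider finite components further.

The word `finite' cannot be omitted from Theorem~\ref{thm:deg} either: for the Kronecker quiver, infinitely many objects degenerate to the sum of the two simple modules.

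\subsection{Orbit closures}
Let $\Lambda$ be a finite-dimensional self-injective algebra or, more generally, a locally bounded self-injective $k$-category. For a finite-dimensional $\Lambda$-module $Y$, let $O_Y$ be its orbit in the module variety.

\begin{theorem}[section~\ref{s:orbits}]\label{thm:orbits}
Let $\cd=\underline{\md}\,\Lambda$, and suppose that $\Gamma$ has no finite and no Dynkin component. Let $X$ and $Y$ be $\Lambda$-modules with the same composition factors such that
\[
v(z)=\dim\Hom_\Lambda(X,z)-\dim\Hom_\Lambda(Y,z),\qquad z\in\Gamma_0,
\]
is non-negative and finitely supported. Put $w=[X]$ and $V=\ol{\cm_0^{reg}(v,w)}$. Then $X$ lies in $\ol{O_Y}$, the point $0$ lies in $V$, and the completed local rings satisfy
\[
\widehat{\mathcal O}_{\ol{O_Y},X}\cong\widehat{\mathcal O}_{V,0}[[t_1,\ldots,t_r]],\qquad r=\dim O_X .
\]
\end{theorem}

The hypothesis on $\Gamma$ holds for every connected self-injective algebra of infinite representation type. It also holds for the repetitive algebra of a connected algebra of finite global dimension which is not derived equivalent to a Dynkin quiver.

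\subsection{Coherence and the Gorenstein property}\label{ss:config}
Here $k$ may be any field, and $\Gamma=\Z Q$ for a Dynkin quiver $Q$. A \emph{configuration} is any set $C$ of frozen vertices. Let $\cR_C$ and $\cs_C$ be the quotients of $\cR$ and $\cs$ by the identities of the other frozen vertices. We call $C$ \emph{admissible} if it satisfies Assumption 3.4 of \cite{KS}: for each non-frozen $x$, the morphism $x\to\bigoplus_{x\to y}y$ is a monomorphism and $\bigoplus_{y\to x}y\to x$ is an epimorphism in $\cR_C$. The set of all frozen vertices is admissible.

\begin{theorem}[section~\ref{s:Dynkin}]\label{thm:Gor}
\begin{itemize}
\item[a)] For every configuration $C$, each submodule of a projective $\cs_C$-module is a direct sum of modules $\res(u^\wedge)$, $u\in\cR_C$. The category $\cs_C$ is left and right coherent.
\item[b)] If $C$ is admissible, all projective $\cs_C$-modules have injective dimension at most $1$, and all injective $\cs_C$-modules have projective dimension at most $1$.
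\end{itemize}
\end{theorem}

In \cite{KS}, coherence is obtained for the set of all frozen vertices, and the vanishing of $\Ext^2$ under finiteness conditions on both arguments.

\section{Mesh functors}

\subsection{Knitting}
Let $\Gamma'$ be one of the following translation quivers:
\begin{itemize}
\item[-] $\Gamma\times\Z$, with an arrow $(y,n-1)\to(x,n)$ for each $y\to x$, and with $\tau(x,n)=(\tau x,n-2)$;
\item[-] a union of components of $\Gamma$ without loops;
\item[-] the cover $\Z A_\infty$ of a tube of $\Gamma$.
\end{itemize}
For a vertex $x$ of $\Gamma'$, let $Fx$ be its image in $\Gamma_0$. A \emph{mesh functor} is an extension of this map to a functor $F:k(\Gamma')\to\cd$ which takes each mesh to the first two morphisms of an Auslander--Reiten triangle. Recall that a morphism $x\to\bigoplus y$ is a source map if and only if its components give bases of all the spaces $\rad(x,y)/\rad^2(x,y)$, and dually for sink maps \cite{Ha}.

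\begin{lemma}\label{lem:knit}
Suppose that $F$ is defined, with the required property, on the meshes ending in a set $I$ of vertices. If $x\notin I$ has no immediate successor in $I$, or no immediate predecessor in $I$, then $F$ extends to the mesh ending in $x$.
\end{lemma}

\begin{proof}
In the first case, $F$ is not yet defined on any arrow $y\to x$. It is defined on the arrows $\tau x\to y$ only if $y\in I$, and then these give a basis modulo $\rad^2$. Choose bases for the other $y$, and complete the resulting source map to a triangle. The second case is dual.
\end{proof}

The quivers $\Gamma\times\Z$ and $\Z A_\infty$ have a \emph{length function}, i.e.\ a function to $\Z$ which increases by $1$ along each arrow. Treating its fibres in the order $0,1,-1,2,-2,\ldots$, we obtain mesh functors for both.

\subsection{The monad}\label{ss:monad}
Let $F$ be a mesh functor on $\Gamma'$ and $U$ a finite-dimensional module over the regular Nakajima category of $\Gamma'$. For each non-frozen $x$, we have a complex
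\[
U(x)\xrightarrow{a_x}U^+(x)=\bigoplus_{\beta:y\to x}U(y)\xrightarrow{b_x}U(\tau x),
\]
where $\beta$ runs through the arrows of the framed quiver, and $a_x$, $b_x$ have the components $U(\beta)$, $U(\sigma\beta)$. Let $\iota_\beta$ and $p_\beta$ be the inclusions and projections of the direct sum. We define a complex $K(U)$ over $\cd$, in degrees $0,1,2$, by
\begin{gather*}
\bigoplus_xU(x)\ten Fx\xrightarrow{d^0}\bigoplus_xU^+(x)\ten Fx\xrightarrow{d^1}\bigoplus_xU(\tau x)\ten Fx,\\
d^0=\sum_xa_x\ten1-\sum_\beta\iota_\beta\ten F\beta,\qquad
d^1=\sum_xb_x\ten1+\sum_\beta p_\beta\ten F(\sigma^{-1}\beta),
\end{gather*}
where now $x$ and $\beta$ belong to $\Gamma'$. In $d^1d^0$, each term $U(\sigma\beta)\ten F\beta$ occurs twice with opposite signs, and the other terms vanish by the mesh relations for $U$ and $F$. The functor $K$ takes short exact sequences to termwise split ones. Hence the $\cd$-modules
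\[
H^i(U):=H^i(K(U)^\vee)
\]
fit into long exact sequences. Let $F^*$ be the restriction of modules along $F$ and $F_*$ its right adjoint. We call a module \emph{nilpotent} if it has a finite filtration with subquotients of the form $S_u$.

\begin{lemma}\label{lem:monad}
\begin{itemize}
\item[a)] Let $N$ be a nilpotent $k(\Gamma')$-module. Then $H^0(N)=F_*N$, $H^1(N)=0$, and $H^2(N)$ has finite length. The functor $F_*$ is exact on nilpotent modules and takes $S_x$ to $S_{Fx}$.
\item[b)] If all $a_x$ are injective, $d^0$ is a split monomorphism. If all $b_x$ are surjective, $d^1$ is a split epimorphism.
\end{itemize}
\end{lemma}

\begin{proof}
a) An element of $H^0(N)(z)$ is a family of maps $\phi_x:\cd(Fx,z)\to N(x)$ with $N(\beta)\phi_x(f)=\phi_y(f\circ F\beta)$ for all $\beta:y\to x$. So $H^0(N)=F_*N$. Up to sign, $K(S_x)$ consists of the first two morphisms of the Auslander--Reiten triangle starting at $Fx$. Thus the modules $H^i(S_x)$ are $S_{Fx}$, $0$ and $S_{\Sigma Fx}$. Now use the long exact sequences and induction on the length.

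b) Modulo the radical of $\cd$, the differentials are $\sum a_x\ten1$ and $\sum b_x\ten1$.
\end{proof}

\begin{proposition}\label{prop:homfin}
We have $\dim k(\Gamma)(x,y)\le\dim\cd(x,y)$. In particular, each finite-dimensional $k(\Gamma)$-module is nilpotent.
\end{proposition}

\begin{proof}
Take a mesh functor on $\Gamma'=\Gamma\times\Z$. The functor $F_*$ takes $Dk(\Gamma')((x,0),?)$ to $x^\vee$. Let $N_n$ be the part of the former module supported on the vertices $(y,m)$ with $m\le n$. It is a nilpotent submodule, and $F_*N_n\subset x^\vee$. By Lemma~\ref{lem:monad}, the space $(F_*N_n)(y)$ has the same dimension as the part of degree at most $n$ of $k(\Gamma)(x,y)$. This gives the inequality. It follows that all sufficiently long paths act by zero on a given finite-dimensional module.
\end{proof}

\subsection{The shape of the components}
The shapes of Auslander--Reiten components of Krull--Schmidt categories have been studied by Liu \cite{Li}. We deduce what we need from Proposition~\ref{prop:homfin}. By Riedtmann's structure theorem \cite{Ri80}, each component is the quotient of its universal cover $\Z T$ by a group $G$ acting freely. Here $T$ is the locally finite tree of those paths from a fixed vertex which contain no subpath $\beta\circ\sigma\beta$. If $\tilde x$ lies over $x$, then $k(\Gamma)(x,x)=\bigoplus_gk(\Z T)(\tilde x,g\tilde x)$. For each subtree $T'$, the category $k(\Z T')$ is a quotient of $k(\Z T)$.

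\begin{proposition}\label{prop:shape}
Each component of $\Gamma$ either is a tube, or has no oriented cycles and only finitely many paths between any two vertices. If $T$ is finite, the component is $\Z T$.
\end{proposition}

\begin{proof}
Each $g\in G$ shifts the length function of $\Z T$ by a constant. If $T$ is finite, this constant is zero by Assumption~\ref{as}. For parity reasons, $g$ then reverses no edge of $T$. So it fixes a vertex of $T$, hence a vertex of $\Z T$, and $g=1$.

Suppose that there is an oriented cycle. Then $T$ is infinite, and there is a path of length $n>0$ from some $\tilde x$ to $g\tilde x$. Assume first that $g$ translates a line $A_\infty^\infty\subset T$. It does so by a distance at most $n$. Identify $\Z A^\infty_\infty$ with the grid $\Z^2$, with arrows in the directions $(1,0)$ and $(0,1)$. Then $g$ acts by a translation $(a,b)$ with $a+b=n$ and $|a-b|\le n$, so that $a,b\ge0$. Hence $k(\Z A_\infty^\infty)(z,g^mz)\ne0$ for all $m\ge0$, contrary to Proposition~\ref{prop:homfin}.

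Therefore $g^2$ fixes a vertex of $T$, and all vertices of the component are $\tau$-periodic. If $T\neq A_\infty$, it contains a subtree $T'$ of type $A_\infty^\infty$ or $D_\infty$. Let $z$ be a vertex of $\Z T'$, lying over a leaf in type $D_\infty$. Then $k(\Z T')(z,\tau^{-2m}z)\ne0$ for all $m\ge0$, which is again impossible. So $T=A_\infty$ and the component is a tube.

Now let $x,y$ lie in a component with arrows but without oriented cycles. There is a path from $y$ to some $\tau^{-q}x$. So there is none from $x$ to $\tau^py$ for $p>q$. By descending induction, we may assume that there are finitely many paths from $x$ to $\tau y$. The kernel of $k\Gamma(x,y)\to k(\Gamma)(x,y)$ is spanned by the elements $p'r_zp$ for paths $p,p'$. Each pair $(p,p')$ is determined by the factorization $\tau(p')p$ of a path from $x$ to $\tau y$. Thus the kernel is finite-dimensional, and so is $k\Gamma(x,y)$.
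\end{proof}

In both cases, no arrow joins two vertices of the same $\tau$-orbit.

\begin{proposition}
There is a mesh functor $F:k(\Gamma)\to\cd$.
\end{proposition}

\begin{proof}
Consider a component without oriented cycles. Suppose that $F$ is defined on the meshes ending in a finite convex set $I$, and let $z\notin I$. By convexity and duality, we may assume that no path leads from $z$ to $I$. Take $z$ and the finitely many vertices outside $I$ lying on paths from $I$ to $z$. Add them to $I$ one at a time, predecessors first. Lemma~\ref{lem:knit} applies at each step, and the resulting set is finite and convex. Since the component is countable, we can exhaust it in this way.

For a tube $\Z A_\infty/\tau^n$, start from a mesh functor $F$ on $\Z A_\infty$. Let $\alpha_x$ be the arrow starting at $x$ which raises the level. We claim that each morphism $f$ from $Fx$ to an object of higher level factors through $F\alpha_x$. This is clear at level $1$. Otherwise, $f=f_1F(\alpha_x)+f_2F(\beta)$, where $\beta:x\to y$ lowers the level. By induction, $f_2$ factors through $F\alpha_y$. By the mesh relation, $F(\alpha_y\beta)$ factors through $F\alpha_x$. This proves the claim. In particular, each irreducible morphism with the same source and target as $F\alpha_x$ equals $u\circ F\alpha_x$ for an automorphism $u$.

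Let $\alpha_1,\alpha_2,\ldots$ be the arrows of a ray $x_1\to x_2\to\cdots$ starting at the mouth. Inductively, we find automorphisms $u_l$ of $Fx_l$ with $u_1=1$ and
\[
u_{l+1}F(\tau^{-n}\alpha_l)=F(\alpha_l)u_l .
\]
After conjugating $F$ by $u_l$ at the vertices $\tau^{-n}x_l$, it takes the same values on the ray and on its image under $\tau^{-n}$. The tube is obtained from the strip between these rays by identifying them, and each of its meshes lifts to the strip. So $F$ induces a mesh functor on the tube.
\end{proof}

From now on, we fix such an $F$. For a module $L$, let $L^{\lf}$ be the union of its submodules of finite length (over $\cd$) or of finite dimension (over $k(\Gamma)$). We call $L$ \emph{locally finite} if $L=L^{\lf}$. A morphism $f$ of $\cd$ is \emph{finite} if the image of $f^\vee$ has finite length. The finite morphisms form a $\Sigma$-stable ideal.

\begin{proposition}\label{prop:lf}
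\begin{itemize}
\item[a)] The functor $F^*$ is an equivalence between the categories of locally finite modules. It takes $(x^\vee)^{\lf}$ to $Dk(\Gamma)(x,?)$.
\item[b)] The additive closure of a Dynkin component $\Z Q$ is a direct factor of $\cd$. It is triangle equivalent to $\cd_Q$, compatibly with the labelling of the indecomposables by $\Z Q$.
\item[c)] Suppose that there is no Dynkin component. Then $z\to\bigoplus_{z\to y}y$ is a monomorphism in $k(\Gamma)$ for each $z$, and the composition of two finite morphisms of $\cd$ vanishes.
\end{itemize}
\end{proposition}

\begin{proof}
a) On modules of finite total dimension, $F^*$ and $F_*$ are exact, and the adjunction morphisms are invertible on the simples. So they are inverse equivalences there, and the first claim follows by passing to unions. The two modules in the second claim are the injective hulls of $S_x$ among the locally finite modules.

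b) Let $x$ lie in the component. By a), $(x^\vee)^{\lf}$ has finite length. The functors $\rad^n(x,?)$ are finitely generated and of finite colength in $\cd(x,?)$. So their sequence becomes stationary, and they vanish for large $n$ by Nakayama's lemma. Hence $x^\vee=(x^\vee)^{\lf}$, and the maps $k(\Gamma)(x,y)\to\cd(x,y)$ are surjective for all $y\in\Gamma_0$. They are bijective by Proposition~\ref{prop:homfin}. Since $\cd(x,\nu x)\ne0$, the component is stable under $\nu$ and $\Sigma$. By Serre duality, it gives a direct factor $\cd'$ (compare \cite{DPW}).

Happel's equivalence between $k(\Z Q)$ and the indecomposables of $\cd_Q$ \cite{Ha} now gives a $k$-linear equivalence $\cd_Q\to\cd'$. On isomorphism classes, it commutes with $\tau$ and $\nu$, hence with $\Sigma$. Let $\ch$ be the image of $\md kQ$. Then $\cd(\ch,\Sigma^{-n}\ch)=0$ for $n>0$, and $\cd'$ is the additive closure of the $\Sigma^n\ch$, $n\in\Z$. By Hubery's theorem \cite[Cor.~1.2]{Hu}, in any triangulated category these two conditions imply that the inclusion of $\ch$ extends to a triangle equivalence $\cd^b(\ch)\to\cd'$.

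c) Suppose that a non-zero $p:x\to z$ of degree $m$ is killed by all arrows starting at $z$. Lift it to $\Z T$. The lift has the same properties in $k(\Z T')$ for every sufficiently large finite subtree $T'$. Happel's embedding of $k(\Z T')$ into $\cd_{T'}$ is fully faithful, so $p$ spans the socle of $\cd_{T'}(x,?)$ and $z=\nu x$. This forces $T'$ to be Dynkin with Coxeter number $m+2$. Thus $T$ is a Dynkin diagram, which is excluded by Proposition~\ref{prop:shape}.

By duality and a), the modules $(Y^\vee)^{\lf}$ have no simple quotient. Let $f:X\to Y$ and $g:Y\to Z$ be finite. Then $g^\vee$ vanishes on $(Y^\vee)^{\lf}$, which contains the image of $f^\vee$. So $gf=0$.
\end{proof}

\section{Geometry of the strata}\label{s:strata}

For $\Gamma=\Z Q$ and $k=\mathbb{C}$, the geometric results of this section are due to Nakajima \cite{N01} and Qin \cite{Qin}. We give proofs which cover our setting.

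\subsection{Kan extensions}\label{ss:Kan}
Let $K_L$ and $K_R$ be the left and right adjoints of $\res$. Let $K_{LR}$ be the image and $CK$ the cokernel of $K_L\to K_R$. We use the following formal properties, cf.~\cite[section 4]{KS}.
\begin{itemize}
\item[-] A module $U$ is stable if and only if $U\to K_R\res U$ is injective.
\item[-] $\Hom(N,K_RM)$ and $\Ext^1(N,K_RM)$ vanish for $k(\Gamma)$-modules $N$.
\item[-] $K_{LR}M$ is the unique bistable module with restriction $M$. It is a subquotient of every module with restriction $M$.
\item[-] $K_{LR}$ preserves monomorphisms and epimorphisms.
\end{itemize}
Put $v_M(x)=\dim(K_{LR}M)(x)$. Then $\cm_0^{reg}(v,w)$ is the set of points $M$ with $v_M=v$.

Choose finite sets $B(y,x)$ of paths in $\Gamma$ giving bases of the spaces $k(\Gamma)(y,x)$. In $\cR$, a path $y\to x$ is a linear combination of elements of $B(y,x)$ and of paths of the same length through frozen vertices. By induction on the length, $\res(x^\wedge)$ is therefore generated by the compositions
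\begin{equation}\label{eq:gen}
\sigma y\to y\xrightarrow{p}x,\qquad y\in\Gamma_0,\ p\in B(y,x).
\end{equation}
There is a dual statement for $\cR(x,?)$. It follows that $\cs$ is generated by the morphisms
\[
g_p:\sigma y\to y\xrightarrow{p}\tau x\to\sigma x,\qquad p\in B(y,\tau x).
\]
In particular, $\rep(\cs,w)$ is of finite type. Let $M$ be one of its points. Only finitely many generators \eqref{eq:gen} start in the support of $M$. Hence $(K_RM)(x)=\Hom(\res x^\wedge,M)$ is finite-dimensional, and $K_R(M\ten A)=(K_RM)\ten A$ for each vector space $A$. Moreover, $v_M(x)$ is the rank of a finite matrix $h_x(M)$. Its blocks are the maps $M(p'p)$, where $p$ and $p'$ run through the generators which end, respectively start, at $x$.

For a finite-dimensional $\cR$-module $U$, the exact sequence $(\tau x)^\wedge\to\bigoplus y^\wedge\to x^\wedge\to S_x\to0$ gives
\begin{equation}\label{eq:ext}
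\Hom(S_x,U)=\ker a_x,\quad\Ext^1(S_x,U)=\frac{\ker b_x}{\im a_x},\quad\Ext^2(S_x,U)\subset\cok b_x .
\end{equation}
By Proposition~\ref{prop:homfin}, $U$ is stable if and only if all $a_x$ are injective, and bistable if and only if moreover all $b_x$ are surjective. If $U$ is stable of dimension vector $(v,w)$, then
\begin{equation}\label{eq:dimext}
\dim\Ext^1(S_x,U)=(w-C_qv)(x)+\dim\cok b_x .
\end{equation}

\begin{lemma}\label{lem:Cq}
The map $C_q$ is injective on finitely supported functions. For each dimension vector $d\ne0$, there is a vertex $x$ with $d(x)>0$ and $(C_qd)(x)>0$.
\end{lemma}

\begin{proof}
We may work in one component. If it has no oriented cycles, take $x$ minimal in the support of $d$ for the order generated by the arrows and by $\tau z<z$. Then $(C_qd)(x)=d(x)$, which gives both claims.

In a tube, let $x^-$ and $x^+$ be the immediate predecessors of $x$ of lower and higher level. Put $e(x)=d(x)-d(x^-)$, where the last term is omitted at the mouth. Since $(x^+)^-=\tau x$, we have $(C_qd)(x)=e(x)-e(x^+)$. So $C_qd=0$ implies $e=0$, and then $d=0$. If $d\geq0$ is non-zero, the maximum of $e$ is positive. Take $x$ of highest level among the vertices where it is attained.
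\end{proof}

We write $\langle v,v'\rangle=\sum_xv(x)v'(x)$ and $v\tau=v\circ\tau$.

\begin{lemma}\label{lem:smooth}
The map $\pi$ is proper. The scheme $\cm(v,w)$ is smooth of pure dimension $d(v)=\langle v+v\tau,w\rangle-\langle v,C_qv\rangle$. If $w-C_qv\ge0$, the bistable locus is dense in it.
\end{lemma}

\begin{proof}
Let $A$ be a discrete valuation ring and $U$ a stable module over its field of fractions. Suppose that an $\cs$-stable $A$-lattice $M\subset\res U$ is given. Let $U_A(x)$ be the set of $u\in U(x)$ such that $U(p)u\in M$ for all paths $p$ from a frozen vertex to $x$. It suffices to test finitely many generators \eqref{eq:gen}, so that $U_A(x)$ is a lattice by stability. These lattices form a submodule with restriction $M$. If all $U(p)u$ are divisible by a uniformizer in $M$, then so is $u$ in $U_A$. Hence the reduction of $U_A$ is stable, and $\pi$ is proper by the valuative criterion.

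Consider the differential of the equations $b_xa_x=0$ at a stable $U$. Through the trace, a linear form vanishing on its image is a family $\xi_x:U(\tau x)\to U(x)$. Let $\beta:y\to x$, and vary $U(\sigma\beta)$. We find $U(\beta)\xi_x=-\xi_yU(\tau\beta)$ if $y$ is not frozen, and $U(\beta)\xi_x=0$ if it is. So the images of the $\xi_x$ form a $k(\Gamma)$-submodule of $U$, and $\xi=0$. This proves smoothness. The dimension is obtained by subtracting the number of equations and $\langle v,v\rangle$ from the number of variables.

Suppose that $m=w-C_qv\ge0$. Let $O$ be a $\tau$-orbit and $r\ne0$ a dimension vector supported on $O$. Let $Z_r\subset\cm(v,w)$ be the locus where $\im b_{\tau^{-1}z}$ has codimension $r(z)$ in $U(z)$ for all $z\in O$. Finitely many such loci cover the complement of the bistable locus. For $U\in Z_r$, replacing the $U(z)$, $z\in O$, by these images gives a stable submodule $U'\in\cm(v-r,w)$. No arrow joins two vertices of $O$, so the maps $b_z$ of $U'$ are surjective for $z\in O$. By \eqref{eq:dimext}, $\Ext^1(S_z,U')$ has dimension $(m+r+r\tau)(z)$. The module $U$ is determined by $U'$ and the subspaces $a_z(U(z))/a_z(U'(z))$ of these spaces, which have dimension $r(z)$. Thus
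\[
\dim Z_r\le d(v-r)+\langle r,m+r\tau\rangle .
\]
From $\langle v,C_qr\rangle=\langle r\tau,C_qv\rangle$ we get $d(v)-d(v-r)=\langle r+r\tau,m\rangle+\langle r,r+r\tau\rangle$. So $Z_r$ has codimension at least $\langle r\tau,m\rangle+\langle r,r\rangle>0$.
\end{proof}

\begin{proposition}\label{prop:closure}
The set $\cm_0^{reg}(v,w)$ is non-empty if and only if $w-C_qv\ge0$. In this case, its closure is $\{M\mid v_M\le v\}$. The set $\cm_0(w)$ is closed and has finitely many strata.
\end{proposition}

\begin{proof}
The condition is necessary by \eqref{eq:dimext}. Assume that it holds. By Lemma~\ref{lem:smooth}, the closure of $\cm_0^{reg}(v,w)$ is $\pi(\cm(v,w))$, and $v_M\le v$ on this set.

Conversely, let $U$ be stable of dimension vector $(v',w)$, with $v'\le v$ and $v'\ne v$. Lemma~\ref{lem:Cq} for $d=v-v'$ gives an $x$ with $v'(x)<v(x)$ and $(w-C_qv')(x)>0$. By \eqref{eq:dimext}, there is a non-split sequence $0\to U\to U'\to S_x\to0$. The module $U'$ is again stable. Starting from $K_{LR}M$ and repeating this step, we see that each $M$ with $v_M\le v$ lies in $\pi(\cm(v,w))$. This applies to the point $0$, so the stratum is non-empty.

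For the last claim, we may work in one component. Suppose that it has no oriented cycles. Then $h_x(M)$ vanishes unless $x$ lies on a path between two frozen vertices in the support of $M$. By Proposition~\ref{prop:shape}, there are finitely many such $x$. So all points of $\rep(\cs,w)$ lie in $\cm_0(w)$, and $v_M$ takes finitely many values. In a tube, the level $l$ satisfies $\langle l,w-C_qv\rangle=\langle l,w\rangle$. So finitely many non-negative vectors $w-C_qv$ occur, and each determines $v$.
\end{proof}

\section{The stratifying functor}

\subsection{Construction and exactness}\label{ss:delta}
Let $M\in\md_0\cs$ have dimension vector $w$. By Lemma~\ref{lem:monad} b), the complex $K(K_{LR}M)$ is the sum of a contractible complex and an object $\Phi_0(M)$ placed in degree $1$. This defines a $k$-linear functor $\Phi_0$ with
\begin{equation}\label{eq:mult}
\Phi_0(M)^\vee=H^1(K_{LR}M),\qquad[\Phi_0(M)]=w-C_qv_M .
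\end{equation}
It takes $S_{\sigma x}$ to $x$, so it is essentially surjective. It separates the strata by Lemma~\ref{lem:Cq}.

The category $\md_0\cs$ decomposes according to the components of $\Gamma$. On a Dynkin component, we let $\Phi$ be the functor of \cite{KS} followed by the equivalence of Proposition~\ref{prop:lf} b). By Theorem 4.2 and Lemma 4.13 of \cite{KS}, it is a $\delta$-functor with $[\Phi(M)]=w-C_qv_M$. So $\Phi(M)\cong\Phi_0(M)$. On all other components, we put $\Phi=\Phi_0$. To finish the proof of Theorem~\ref{thm:strata}, we may remove the Dynkin factors of $\cd$, and it remains to construct the connecting morphisms.

Let $0\to M'\to M\to M''\to0$ be exact in $\md_0\cs$, and let $U'\to U\to U''$ be its image under $K_{LR}$. We have exact sequences
\[
0\to U'\to U\to U/U'\to0,\qquad0\to N\to U/U'\to U''\to0,
\]
where $N$ is a $k(\Gamma)$-module of dimension vector $v_M-v_{M'}-v_{M''}$. The functors $H^0$ and $H^2$ vanish on $U'$, $U$ and $U''$, and $H^1(N)=0$. So the two long exact sequences combine into an exact sequence
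\begin{equation}\label{eq:five}
0\to F_*N\to\Phi(M')^\vee\to\Phi(M)^\vee\to\Phi(M'')^\vee\to H^2(N)\to0,
\end{equation}
whose outer terms have finite length. The following lemma now completes the proof.

\begin{lemma}\label{lem:triangle}
Suppose that $\Gamma$ has no Dynkin component. Let $f:X'\to X$ and $g:X\to X''$ be morphisms such that $\im f^\vee=\ker g^\vee$, and such that $\ker f^\vee$ and $\cok g^\vee$ have finite length. Then there is a unique $\delta:X''\to\Sigma X'$ for which $(f,g,\delta)$ is a triangle. It is finite, and it is natural with respect to morphisms of such pairs $(f,g)$.
\end{lemma}

\begin{proof}
Choose a triangle $(f,g_0,\delta_0)$ with third term $Y$. The morphism $\delta_0$ is finite, because $(\Sigma^{-1}\delta_0)^\vee$ has image $\ker f^\vee$. The injective modules $Y^\vee$ and $X''^\vee$ both contain $\cok f^\vee$, with quotients of finite length. So there are $s:Y\to X''$ and $t:X''\to Y$ with $sg_0=g$ and $tg=g_0$, and $1-st$ and $1-ts$ are finite. By Proposition~\ref{prop:lf} c), their squares vanish. Hence $s$ is invertible, and we can take $\delta=\delta_0s^{-1}$.

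Let $(u',u,u'')$ be a morphism between two pairs, completed to triangles by any $\delta_1$ and $\delta_2$. Both $\delta_i$ are finite. There is a morphism of triangles $(u',u,\tilde u)$, and $u''-\tilde u=h\delta_1$ for some $h$. Since $\delta_2h\delta_1=0$, we get $\delta_2u''=\delta_2\tilde u=\Sigma(u')\delta_1$. This proves naturality. Applied to the identity, it proves uniqueness.
\end{proof}

\subsection{The fibres}\label{ss:fibres}
We prove Theorem~\ref{thm:fibres}. Put $U_0=K_{LR}M$.

\emph{First step: there is a natural isomorphism $CK(M)^{\lf}\cong F^*(\Phi_0(M)^\vee)^{\lf}$.}
Let $N\subset CK(M)$ be finite-dimensional. Its preimage $U\subset K_RM$ is stable, so $H^0(U)=0$. Hence the connecting map $F_*N\to H^1(U_0)$ is injective. Taking the union over $N$, we obtain a natural injection from the left hand side to the right hand side.

On finite-dimensional $k(\Gamma)$-modules $N$, we have $\Hom(N,CK(M))=\Ext^1_\cR(N,U_0)$. This functor is exact, because $\Hom(N,U_0)$ and $\Ext^2(N,U_0)$ vanish by \eqref{eq:ext}. By Baer's criterion, $CK(M)^{\lf}$ is injective among the locally finite modules, so the injection splits. By \eqref{eq:dimext} and \eqref{eq:mult}, the socles of both sides have dimension vector $w-C_qv_0$. So it is invertible.

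In \cite{KS}, the functor is defined by $CK(M)=D\cd_Q(\Phi(M),H(?))$, where $H$ is Happel's embedding. Thus the first step also shows that our functor extends theirs if $F$ extends $H$.

\emph{Second step: the functor of points.}
Let $A$ be a commutative $k$-algebra. An $A$-point of the fibre is an isomorphism class of families $U$ of stable modules with $\res U=M\ten A$ and with $U(x)$ projective of rank $v(x)$. The adjunction morphism $U\to K_R(M\ten A)=(K_RM)\ten A$ is injective on each geometric fibre. So it identifies $U$ with a submodule which is a subbundle at each vertex. This submodule contains $U_0\ten A$, since $U_0$ is generated by $M$. Conversely, each such submodule is a family of stable modules. Therefore the fibre is $\Gr_{v-v_0}(CK(M))$.

Now let $L$ be any pointwise finite-dimensional module. A submodule of $L\ten A$ supported on a finite set $J$ lies in $L_J\ten A$, where $L_J$ is the largest submodule of $L$ supported on $J$. So the Grassmannians of $L$ and $L^{\lf}$ coincide. The theorem follows from the first step and Proposition~\ref{prop:lf} a).

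\subsection{The degeneration order}\label{ss:deg}
The \emph{defect} of a triangle
\[
X\xrightarrow{f}E\xrightarrow{g}Z\to\Sigma X
\]
is the dimension function $u:\Gamma_0\to\mathbb{N}$ of the module $\ker f^\vee$. The long exact sequence gives
\begin{equation}\label{eq:defect}
\dim\cd(X\oplus Z,z)-\dim\cd(E,z)=u(z)+u(\Sigma^{-1}z).
\end{equation}

\begin{lemma}\label{lem:defect}
We have $C_qu=[X]-[E]+[Z]$.
\end{lemma}

\begin{proof}
After removing trivial triangles, we may assume that $f$ and $g$ are radical. Put $N=\ker f^\vee$, and apply $N$ to the Auslander--Reiten triangle ending in $x$. We get a complex $N(x)\to\bigoplus N(y)\to N(\tau x)$ of Euler characteristic $(C_qu)(x)$. Its cohomology groups are $\Hom(S_x,N)$, $\Ext^1(S_x,N)$ and the top of $N$ at $\tau x$.

The injective copresentation $0\to N\to X^\vee\to E^\vee\to Z^\vee$ shows that the first two have dimensions $[X](x)$ and $[E](x)$. By Serre duality, $(\Sigma^{-1}Z)^\vee=\cd(?,\tau Z)$. So $N$ is the cokernel of the radical morphism $\cd(?,\tau g)$, and the third group has dimension $[Z](x)$.
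\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $M,M'\in\cm_0(w)$ with $v_{M'}\le v_M$. Then $M'$ lies in $\pi(\cm(v_M,w))$, by the proof of Proposition~\ref{prop:closure}. By Theorem~\ref{thm:fibres}, $\Phi(M')^\vee$ has a submodule of dimension vector $u=v_M-v_{M'}$. It is finitely generated, hence it is the image of a morphism from some $\cd(?,\tau Z)=(\Sigma^{-1}Z)^\vee$. This morphism comes from $\cd$ and gives a triangle $\Phi(M')\to E\to Z\to\Sigma\Phi(M')$ of defect $u$. By Lemma~\ref{lem:defect},
\[
[E]=[\Phi(M')]-C_qu+[Z]=[\Phi(M)]+[Z].
\]
So $\Phi(M)\le\Phi(M')$, and this degeneration is finite by \eqref{eq:defect}. Taking for $M'$ the point $0$, we see that each $\Phi(M)$ has a finite degeneration to $X_w$.

Conversely, let $Y\le X$ be a finite degeneration. By \eqref{eq:defect}, the defect $u$ of a triangle $X\to Y\oplus Z\to Z\to\Sigma X$ has finite support. By the lemma, $[X]-[Y]=C_qu$. If $X=X_w$, then $w-C_qu\ge0$. So $\cm_0^{reg}(u,w)$ is non-empty, and $\Phi$ takes its points to $Y$. This gives the bijection.

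Finally, suppose that $\Phi(M)\le\Phi(M')$. This degeneration is finite, since both objects have finite degenerations to $X_w$. Thus $C_q(v_M-v_{M'})=C_qu$ for a dimension vector $u$, and $v_{M'}\le v_M$ by Lemma~\ref{lem:Cq}. We conclude by Proposition~\ref{prop:closure}.
\end{proof}

\section{The self-injective case}\label{s:orbits}

In this section, $\cd=\underline{\md}\,\Lambda$ is as in Theorem~\ref{thm:orbits}. We view the vertices of $\Gamma$ as indecomposable non-projective $\Lambda$-modules. The first lemma is an instance of Anick's Hilbert series argument \cite{An}. For $\Gamma=\Z Q$, it is contained in \cite{KS}.

\begin{lemma}\label{lem:free}
The category $\cs$ is freely generated by the morphisms $g_p$ of section~\ref{ss:Kan}. Thus $\rep(\cs,w)$ is an affine space, and
\[
\dim\Ext^1_\cs(S_{\sigma x},S_{\sigma y})=\dim k(\Gamma)(y,\tau x).
\]
\end{lemma}

\begin{proof}
Let $H(t)$ be the matrix of the Hilbert series of the spaces $k(\Gamma)(x,y)$. Let $A$ be the adjacency matrix of $\Gamma$, and $\Theta$ the permutation matrix with entries $1$ at the places $(\tau z,z)$. Proposition~\ref{prop:lf} c) gives $H\cdot(1-tA+t^2\Theta)=1$. Hence
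\[
(1-tA)^{-1}=\sum_{n\ge0}H(t^2\Theta H)^n .
\]
The left side counts the paths of $\Gamma$. The right side counts the products $p_nr_{z_n}\cdots p_1r_{z_1}p_0$ with the $p_i$ in the sets $B(y,x)$. These products span $k\Gamma$, so they form a basis.

There is a functor $\cR\to k\Gamma$ which is the identity on $\Gamma$ and takes the arrows $\tau x\to\sigma x$ and $\sigma x\to x$ to $1_{\tau x}$ and $-r_x$. Up to sign, it takes distinct words in the $g_p$ to distinct basis elements.
\end{proof}

Let $M$ be a nilpotent $\cs$-module. All sufficiently long paths act by zero on $M$, and so they do on the bistable module $K_{LR}M$. As this module is finitely generated, it is nilpotent. In particular, $M$ lies in $\md_0\cs$.

\begin{proposition}\label{prop:Psi}
There is an exact $k$-linear functor $\Psi$ from the nilpotent $\cs$-modules to $\md\Lambda$ which lifts $\Phi$ and takes $S_{\sigma x}$ to $x$. It has the following properties.
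\begin{itemize}
\item[a)] If $M$ has dimension vector $w$, then for all $z\in\Gamma_0$,
\[
\dim\Hom_\Lambda(X_w,z)-\dim\Hom_\Lambda(\Psi M,z)=v_M(z).
\]
\item[b)] It maps $\Ext^1_\cs(S_{\sigma x},S_{\sigma y})$ bijectively onto the space of finite morphisms in $\Ext^1_\Lambda(x,y)=\cd(x,\Sigma y)$.
\end{itemize}
\end{proposition}

\begin{proof}
Lift all $F\beta$ to $\md\Lambda$. The mesh starting at $x$ gives morphisms $f:x\to E$ and $g:E\to\tau^{-1}x$. Let $i:x\to I$ be an injective hull, and let $(q_1,q_2):E\oplus I\to L$ be the cokernel of $(f,i)$. There is a stable isomorphism $s:L\to\tau^{-1}x$ with $g-sq_1=\varepsilon h$, where $\varepsilon:P\to\tau^{-1}x$ is a projective cover. Put $P_x=I\oplus P$. We get a complex
\[
x\xrightarrow{(f,\,i,\,-hf)}E\oplus P_x\xrightarrow{(g,\,sq_2,\,\varepsilon)}\tau^{-1}x .
\]
Its first map is injective and its second map is surjective. Its homology is $L_x=\ker(s,\varepsilon)$, which is projective.

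For a nilpotent $\cR$-module $U$, we lift $K(U)$ to a complex of $\Lambda$-modules. We use the formulas of section~\ref{ss:monad} and add $\bigoplus U(x)\ten P_x$ in degree $1$. The new components are $-1\ten(i,-hf)$ in $d^0$ and $1\ten(sq_2,\varepsilon)$ in $d^1$. By induction on the length of $U$, the cohomology is concentrated in degree $1$. So it defines an exact functor $\Psi_0$, with $\Psi_0(S_{\sigma x})=x$ and $\Psi_0(S_x)=L_x$. For bistable $U$, both differentials split, so that $\Psi_0K_{LR}$ lifts $\Phi$.

Let $x^\wedge_n$ be the quotient of $x^\wedge$ by the paths of length at least $n$. Since $L_x$ is projective, its identity lifts to compatible maps $L_x\to\Psi_0(x_n^\wedge)$. They define a natural map
\[
\bigoplus_xU(x)\ten L_x\to\Psi_0(U).
\]
It is injective for simple $U$, hence for all $U$. Its cokernel $\Psi_1$ is exact, vanishes on the $k(\Gamma)$-modules, and is isomorphic to $\Psi_0$ in $\cd$. The functor $K_{LR}$ is exact up to $k(\Gamma)$-modules. So $\Psi=\Psi_1K_{LR}$ is an exact lift of $\Phi$.

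a) Both sides vanish for simple $M$. Let $0\to M'\to M\to M''\to0$ be exact. The left side fails to be additive by the dimension of the cokernel of $\Hom_\Lambda(\Psi M,z)\to\Hom_\Lambda(\Psi M',z)$. This cokernel can be computed in $\cd$. By \eqref{eq:five}, its dimension is $(v_M-v_{M'}-v_{M''})(z)$. The claim follows by induction.

b) The image consists of finite morphisms, by \eqref{eq:five}. A non-split extension $M$ has $v_M\ne0$, so its image does not split, by a). Finally, the finite morphisms $\Sigma^{-1}x\to y$ correspond to the maps from $(\Sigma^{-1}x)^\vee=\cd(?,\tau x)$ to $(y^\vee)^{\lf}$. These form a space of dimension $\dim k(\Gamma)(y,\tau x)$. Now use Lemma~\ref{lem:free}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbits}}
The multiplicity of an indecomposable $x$ in a module $X'$ can be read off from the numbers $\dim\Hom_\Lambda(X',?)$. One takes their alternating sum over the almost split sequence ending in $x$ or, if $x$ is projective, over $\rad x\to x$. Since $X$ and $Y$ have the same numbers at projective-injective modules, we get $[Y]=w-C_qv$. So $V$ contains $0$, by Proposition~\ref{prop:closure}.

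Let $Z$ be the intersection of the module scheme with an affine subspace through $X$ complementary to the tangent space of $O_X$. The stabilizer of $X$ is smooth. Choose a smooth subvariety $G'$ of the base change group through $1$ whose tangent space is complementary to that of the stabilizer. Then the action map from $G'\times Z$ to the module scheme is \'etale at $(1,X)$, and $T_XZ=\Ext^1_\Lambda(X,X)$. Let $\widehat Z$ and $\widehat Z_Y$ be the formal completions of $Z$ and $Z\cap\ol{O_Y}$ at $X$, and let $\widehat V$ be that of $V$ at $0$. We have to show that $\widehat V\cong\widehat Z_Y$. Their rings are reduced. So they are determined, as closed formal subschemes, by their \emph{arcs}, i.e.\ their points with values in $k[[t]]$.

\emph{First step: an embedding.} Write $X=X_w\oplus P$ with $P$ projective. Let $M$ be a deformation of the point $0$ over a finite-dimensional commutative local algebra $A$. It is a nilpotent $\cs$-module with an action of $A$. Since $\Psi$ is exact, it commutes with $?\ten_AA'$ for finitely generated $A$-modules $A'$. So $\Psi(M)\oplus(P\ten A)$ is a flat deformation of $X$, compatibly with base change. Apply this to the universal family, choose bases, and project from the completion of $G'\times Z$ to $\widehat Z$. We obtain a morphism
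\[
\psi:\widehat{\rep}(\cs,w)\to\widehat Z
\]
from the formal neighbourhood of $0$. By Proposition~\ref{prop:Psi} b), its tangent map is injective, with image the finite morphisms $X\to\Sigma X$. In particular, $\psi$ is a closed embedding.

\emph{Second step: the defect of an arc.} An arc $\gamma$ of $\widehat Z$ gives a family $\cx$ of modules over $k[[t]]$. Put $X_n=\cx/t^n\cx$ and
\[
e_n(z)=n\dim\Hom_\Lambda(X,z)-\dim\Hom_\Lambda(X_n,z).
\]
The space $\Hom_\Lambda(X_n,z)$ is dual to $(\cx\ten_\Lambda Dz)/t^n$. Let $e_\gamma(z)$ be the number of cyclic torsion summands of the $k[[t]]$-module $\cx\ten_\Lambda Dz$. It is the amount by which $\dim\Hom(?,z)$ drops at the generic point of $\gamma$. We have $e_\gamma=\lim e_n/n$, and all $e_n$ vanish outside the support of $e_\gamma$.

Suppose that $\gamma=\psi(\mu)$. By Proposition~\ref{prop:Psi} a), $e_n$ has finite support, and $e_n(z)$ is the rank over $k$ of $h_z(\mu)$ modulo $t^n$. So $e_\gamma(z)$ is the rank of $h_z(\mu)$ over $k((t))$. By Proposition~\ref{prop:closure}, $\mu$ lies in $\widehat V$ if and only if $e_\gamma\le v$.

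\emph{Third step: $\psi(\widehat V)\subset\widehat Z_Y$.} The stratum is open and dense in $V$. So it suffices to consider arcs $\mu$ whose generic point lies in the stratum. For $\gamma=\psi(\mu)$, we then have $e_\gamma=v$. Hence the generic point of $\gamma$ satisfies all the conditions $\dim\Hom(?,z)=\dim\Hom(Y,z)$. By the multiplicity formula above, finitely many of these conditions define the locally closed set $O_Y$. So $\gamma$ lies in $\ol{O_Y}$. In particular, $X\in\ol{O_Y}$.

\emph{Fourth step: $\widehat Z_Y\subset\psi(\widehat V)$.} Let $\gamma$ be an arc of $\widehat Z_Y$. Then $e_\gamma\le v$ by semicontinuity. By the second step, it is enough to show that $\gamma$ lies in the image of $\psi$.

Suppose that $\gamma\equiv\psi(\mu)$ modulo $t^n$ for an arc $\mu$ and some $n\geq1$. Modulo $t^{n+1}$, the two arcs differ by $t^n\eta$, with $\eta\in\Ext^1_\Lambda(X,X)$. Both give exact sequences $0\to X\to X_{n+1}\to X_n\to0$ of $\Lambda$-modules. Their classes differ by $\eta p$, where $p:X_n\to X$ is the projection. For each of the two arcs, the defect of the sequence is $e_{n+1}-e_n$, which has finite support. So both classes are finite, and so is $\eta p$. The sequence $0\to X_{n-1}\to X_n\to X\to0$ also has finitely supported defect, so $\cok p^\vee$ has finite length. It follows that $\eta$ is finite.

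Hence $\eta$ is the image of a tangent vector $\eta'$ of the affine space $\rep(\cs,w)$, and $\gamma\equiv\psi(\mu+t^n\eta')$ modulo $t^{n+1}$. Starting from the constant arc and passing to the limit, we obtain a preimage of $\gamma$. \qed

\section{The Dynkin case}\label{s:Dynkin}

We use the notation of section~\ref{ss:config}. The key to Theorem~\ref{thm:Gor} is the following proposition, in which there is no finiteness condition on the module.

\begin{proposition}\label{prop:pd}
For any configuration $C$, each stable $\cR_C$-module $U$ has projective dimension at most $1$.
\end{proposition}

\begin{proof}
The presentation of $\cR_C$ by a quiver with relations gives the standard exact sequence
\[
\bigoplus_xU(x)\ten(\tau x)^\wedge\xrightarrow{\ d\ }\bigoplus_{\beta:y\to z}U(z)\ten y^\wedge\to\bigoplus_zU(z)\ten z^\wedge\to U\to0 .
\]
Here $x$ runs through the non-frozen vertices, $\beta$ through all arrows, and
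\[
d(u\ten f)=\sum_{\beta:y\to x}(U(\beta)u\ten f)_{\sigma\beta}+\sum_{\beta:y\to x}(u\ten\sigma(\beta)f)_\beta .
\]
It suffices to show that $d$ is a split monomorphism.

Let $U_n(z)\subset U(z)$ be the subspace killed by all paths of length less than $n$ from a frozen vertex to $z$. Since $Q$ is Dynkin, there is an $l$ such that all paths of length $l$ vanish in $k(\Z Q)$. In $\cR_C$, each path of length $l$ is therefore a linear combination of paths of length $l$ which meet a frozen vertex. So an element of $U_{l+1}(z)$ is killed by all paths of length at least $l$, and hence by all paths from frozen vertices. By stability, $U_{l+1}=0$.

For non-frozen $x$, the map $a_x:U(x)\to\bigoplus_{y\to x}U(y)$ is injective, and
\[
U_{n+1}(x)=a_x^{-1}\Big(\bigoplus_{y\to x}U_n(y)\Big),\qquad n\ge0 .
\]
As the filtrations are finite, $a_x$ has a linear retraction $\rho_x$ which takes $\bigoplus U_n(y)$ into $U_{n+1}(x)$ for all $n$.

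Each arrow with non-frozen source has the form $\sigma\beta$ for a unique arrow $\beta:y\to x$ with non-frozen target. Define a map $\rho$ from the target of $d$ to its source as follows. On the summands indexed by the arrows $\sigma\beta$, $\beta:y\to x$, it is $\rho_x\ten1$. On those indexed by arrows with frozen source, it is zero. The first sum in the formula for $d$ contributes the identity to $\rho d$. The second contributes a map which takes $\bigoplus U_n(x)\ten(\tau x)^\wedge$ into $\bigoplus U_{n+1}(x)\ten(\tau x)^\wedge$, and which is therefore nilpotent. So $\rho d$ is invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gor}}
We use the following facts from \cite[Theorem 3.7 a) and Lemma 5.13]{KS}. If $C$ is admissible, each $\cs_C$-module $\res(u^\wedge)$ has a resolution by finitely generated projectives, and $\Ext^1(\res(u^\wedge),P)=0$ for finitely generated projective $P$. We also note that $\cR_C^{op}$ is again a Nakajima category of Dynkin type, whose configuration is admissible if $C$ is. So it is enough to treat right modules.

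a) Let $L$ be a submodule of a projective $\cs_C$-module $P$. The projective module $K_LP$ maps onto the stable module $K_{LR}(P/L)$. By Proposition~\ref{prop:pd}, the kernel $P'$ is projective, and we have $L=\res P'$. The objects of $\cR_C$ have local endomorphism rings, so $P'$ is a direct sum of modules $u^\wedge$, cf.~\cite[section 3.1]{KS}. This proves the first assertion.

For any $C$, we have $\res(u^\wedge_{\cR_C})=\res(u^\wedge_\cR)\ten_\cs\cs_C$. Indeed, both sides are obtained from $\res(u^\wedge_\cR)$ by dividing out the morphisms which factor through frozen vertices outside $C$. Since the set of all frozen vertices is admissible, this module is finitely presented. If $L$ is finitely generated, it has only finitely many non-zero summands, so it is finitely presented. Thus $\cs_C$ is coherent.

b) The functor $\Ext^1(\res(u^\wedge),?)$ commutes with direct sums, so it vanishes on all projectives $P$. By a), a syzygy $\Omega M$ of an arbitrary module $M$ is a direct sum of modules $\res(u^\wedge)$. Hence $\Ext^2(M,P)=\Ext^1(\Omega M,P)=0$.

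Let $I$ be injective and $N$ a finitely presented left module. By coherence, $N$ has a resolution by finitely generated projectives. Therefore
\[
\Tor_2(I,N)\cong\Hom(\Ext^2(N,\cs_C),I),
\]
where $\Ext^2(N,\cs_C)$ denotes the right module $u\mapsto\Ext^2(N,\cs_C(u,?))$. This module vanishes by what we have just shown, applied to left modules. So $\Omega I$ is flat. By a), it is a direct sum of finitely presented modules. These are flat, hence projective. Thus $I$ has projective dimension at most $1$. \qed

\end{document}
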